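\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\newcommand{\A}{\mathcal{A}}
\newcommand{\EXP}{\textsf{EXPTIME}}
\newcommand{\green}{\mathsf{green}}
\newcommand{\red}{\mathsf{red}}
\newcommand{\Level}{\mathsf{Level}}

\title{Controlling a population with $\omega$-regular objectives}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the population control problem, a controller sends the same actions to $m$ copies of a nondeterministic automaton, and an adversary moves each copy. Bertrand, Dewaskar, Genest, Gimbert and Godbole proved that it is \EXP-complete to decide whether, for every $m$, the controller can bring all copies to a target state.

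We prove that the problem remains \EXP-complete when reachability is replaced by an arbitrary Streett objective for each agent, together with an $\omega$-regular constraint on the actions. The same holds for a countably infinite population. It follows that explorability and $\omega$-explorability are \EXP-complete for all parity and Rabin automata. Decidability was known only up to parity index $[0,2]$ for the former, and up to coB\"uchi conditions for the latter.
\end{abstract}

\section{Introduction}

Consider many identical finite-state agents that receive a common command at each step, and whose individual reactions cannot be predicted. Motivated by the control of yeast cultures, Bertrand, Dewaskar, Genest, Gimbert and Godbole~\cite{BDGGG} modelled this situation as a game on a nondeterministic finite automaton (NFA). One player, Controller, picks the letters. The other, Agents, moves $m$ agents along transitions carrying these letters. Their main theorem states that it is \EXP-complete to decide whether Controller can gather all agents in a target state, whatever the value of $m$.

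Reachability describes a task that ends. A controller that runs forever has other duties: each agent should return to a healthy state infinitely often, or be served infinitely often if it asks infinitely often. For such objectives it is not enough to know which transitions the population uses. It matters which agent uses them, even among agents that keep meeting in the same state.

\medskip\noindent{\bf Our results.}
We extend the main theorem of~\cite{BDGGG} to Streett objectives, hence to all parity objectives, within the same complexity class. Controller may in addition be required to play a word accepted by a given nondeterministic B\"uchi automaton. We also obtain \EXP-completeness for a countably infinite population, by a reduction to the finite case.

Our abstraction ranks the agents and records only the relative order of the first agents on the various transitions. The main task is to go back from this local order to a bounded number of absolute ranks, without knowing the future of the play. We do this with a recursive online procedure. It needs only polynomially many finite-state tests at a time, and this gives the exponential upper bound.

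\medskip\noindent{\bf Related work.}
The closest work is that of Hazard, Idir and Kuperberg~\cite{HIK}, which extends~\cite{HK}. They call an automaton \emph{explorable} if finitely many runs, built letter by letter, suffice to accept every word of its language, and \emph{$\omega$-explorable} if countably many do. They identified the link with population control. They proved \EXP-completeness of explorability for finite words and for parity index up to $[0,2]$, and of $\omega$-explorability for safety and coB\"uchi automata. They also reduced the general parity cases to index $[1,3]$ and to B\"uchi automata, respectively. To our knowledge, the decidability of these two cases was open. We settle both. In another direction, populations that move at random, with a reachability objective, are treated in~\cite{CFO,GMT}.

Several ingredients are borrowed. Accumulators, even splitting, and the pumping argument from finite to bounded capacity come from~\cite{BDGGG}. Our normal forms follow the two reductions of~\cite{HIK} just mentioned. The queue of agents is an appearance record in the tradition of~\cite{GH}, and the shape of our recursion is that of McNaughton and Zielonka~\cite{Zie}. Exibard, Filiot and Khalimov~\cite{EFK} showed how to assign integers online under order constraints. Our assignment must in addition satisfy a fairness condition below every threshold.

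\medskip\noindent{\bf Outline.}
Section~\ref{s:problem} states the problem and the results. Section~\ref{s:game} reduces the problem to a finite game, using a theorem proved in Section~\ref{s:online}. Section~\ref{s:inf} treats infinite populations, and Section~\ref{s:lower} the lower bounds. Section~\ref{s:disc} lists what remains open.

\section{The $\omega$-regular population control problem}\label{s:problem}

\subsection{The $m$-population game}

An \emph{instance} consists of a complete NFA $\A=(Q,\Sigma,q_0,\Delta)$, a list of pairs $(E_i,F_i)$ of sets of transitions, and a nondeterministic B\"uchi automaton $\mathcal C$ over $\Sigma$. A run of $\A$ is \emph{correct} if it satisfies the Streett condition: for each $i$, if it uses $E_i$ infinitely often then it uses $F_i$ infinitely often.

Let $m$ be a positive integer or $\infty$, which stands for countably many. In the \emph{$m$-population game}, $m$ agents start in $q_0$. At each step Controller picks an action $a\in\Sigma$, and Agents then moves every agent along an $a$-transition. Controller wins if $\mathcal C$ accepts the sequence of actions and the run of every agent is correct. All games in this paper are Borel, hence determined~\cite{Mar}.

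\begin{center}
\fbox{\parbox{0.92\textwidth}{
\textsf{$\omega$-regular population control problem}\\
{\bf Input}: an instance.\\
{\bf Question}: does Controller win the $m$-population game for every finite $m$?}}
\end{center}

The problem of~\cite{BDGGG} is a special case. Its target $f$ may be assumed to be a sink. Take $\mathcal C$ universal and the single pair $(\Delta,F)$, where $F$ consists of the loops on $f$. Any $\omega$-regular property of individual runs can be expressed too, by taking the product of $\A$ with a deterministic automaton for it.

\subsection{Coloured instances}

A \emph{coloured instance} consists of a finite directed graph $V$, with an initial vertex and no dead end, and a complete NFA whose actions are the edges of $V$. Each transition is green, red or neutral. Controller must follow a path of $V$ from its initial vertex. A run is \emph{faulty} if it has infinitely many green and finitely many red transitions. Agents wins if the run of some agent is faulty.

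\begin{lem}\label{l:normal}
From an instance one can compute, in exponential time, a coloured instance whose NFA has polynomially many states, such that Agents wins one of them for some finite $m$ iff he wins the other for some finite $m$. The same equivalence holds for $m=\infty$.
\end{lem}

\begin{proof}
Turn $\mathcal C$ into a deterministic parity automaton with exponentially many states and linearly many priorities~\cite{Pit}. Let $V$ be its transition graph, and write its acceptance condition as linearly many Streett pairs of sets of edges.

The new NFA has a copy of $\A$ for each pair of $\A$, in which an edge of $V$ acts as its letter. It also has one looping state for each pair of $V$. A fresh initial state lets an agent enter any of these components with its first move. In the component of a pair $(E,F)$, colour $F$ red and $E\setminus F$ green.

Given a winning strategy for $m$ agents in the original instance, run it in every copy of $\A$ and put one more agent on each looping state. Conversely, given a winning strategy in the coloured instance, project the copies onto $\A$ and move the other agents arbitrarily.
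\end{proof}

\begin{exa}
Let Controller be restricted to $(\delta(a+b))^\omega$. Action $\delta$ leads from $q_0$ to $q_1$ or $q_2$, and both $a$ and $b$ lead back to $q_0$. The transitions $(q_1,a,q_0)$ and $(q_2,b,q_0)$ are green, and $(q_2,a,q_0)$ is red. Two agents defeat Controller: the first always visits $q_1$, and the second always visits $q_2$. If $(q_1,b,q_0)$ is made red as well, Controller wins for every $m$, by forcing red transitions on the agents in turn.

The two variants have the same transitions, and in both every word has a faulty run. The difference is that in the first variant the agents can be ranked so that a red transition for one comes with a green transition for an earlier one.
\end{exa}

\subsection{Main results}

\begin{thm}\label{t:main}
The $\omega$-regular population control problem is \EXP-complete.
\end{thm}

The upper bound follows from Lemma~\ref{l:normal}, Theorem~\ref{t:equiv} and Proposition~\ref{p:solve}.

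\begin{thm}\label{t:inf}
Deciding whether Controller wins the $\infty$-population game of a given instance is \EXP-complete.
\end{thm}

Here the upper bound is given by Proposition~\ref{p:inf}. This game differs from the infinite game of~\cite{BDGGG}, where all agents must be on the target at one common time.

A Rabin automaton $\A$ defines an instance whose correct runs are the rejecting runs of $\A$, and where $\mathcal C$ is a B\"uchi automaton of polynomial size for $L(\A)$. By definition, $\A$ is explorable iff Agents wins this instance for some finite $m$, and $\omega$-explorable iff he wins it for $m=\infty$.

\begin{cor}\label{c:explo}
Explorability and $\omega$-explorability are \EXP-complete for parity automata and for Rabin automata, with the index part of the input.
\end{cor}

\section{The ordered capacity game}\label{s:game}

Fix a coloured instance with state set $Q$ and action set $\Sigma$. Let $n=|Q|$ and $w=n^2+1$.

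\subsection{Capacity}

We recall some notions from~\cite{BDGGG}. A \emph{support play} is a finite or infinite sequence $S_0,G_1,S_1,\dots$, where $G_{t+1}\subseteq Q\times Q$ has set of sources $S_t$ and set of targets $S_{t+1}$. An \emph{accumulator} is a sequence of sets $T_t\subseteq S_t$ such that every edge of $G_{t+1}$ starting in $T_t$ ends in $T_{t+1}$. An \emph{entry time} is a time $t$ at which some edge of $G_{t+1}$ goes from outside $T_t$ into $T_{t+1}$. The play has \emph{finite capacity} if each accumulator has finitely many entry times. We use two facts.
\begin{itemize}
\item[(F1)] The support play traced by finitely many agents has finite capacity \cite[Section~3.2]{BDGGG}.
\item[(F2)] Finite capacity is recognised by a deterministic parity automaton with $2^{O(n^4)}$ states and $O(n^2)$ priorities, computable in exponential time. This is the tracking list construction of \cite[Section~4]{BDGGG}.
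\end{itemize}
The next lemma is the splitting argument of~\cite{BDGGG}, with some slack.

\begin{lem}\label{l:spread}
Let $S_0,G_1,\dots,S_t$ be a support play whose accumulators have at most $C$ entry times. Suppose that each state of $S_0$ holds at least $M$ agents, that agents move along the edges of the play, and that each edge receives at least a fraction $1/(2n)$ of the agents in its source. Then each state of $S_t$ holds at least $M(2n)^{-C}$ agents.
\end{lem}

\begin{proof}
Fix $q\in S_t$, and let $Y_i\subseteq S_i$ be the nonempty set of states from which the play has a path to $q$ at time $t$. The sets $S_i\setminus Y_i$ form an accumulator. Agents leave the sets $Y_i$ only at its entry times. At such a time at least a fraction $1/(2n)$ of them stays, since every state of $Y_i$ has an edge to $Y_{i+1}$.
\end{proof}

\subsection{Ordered plays}

We now order the supports. Lists are read from bottom to top, and the initial list is $(q_0)$. Given a list of distinct states and an action $a$, a \emph{step} consists of:
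\begin{itemize}
\item a sequence $e_1,\dots,e_s$ of distinct $a$-transitions, called the \emph{edges} of the step, whose sources, in order of first occurrence, form the current list;
\item a new list, enumerating their targets without repetition. Let $e_j$ be the first red edge, with $j=s+1$ if there is none. The new list must begin with the targets of $e_1,\dots,e_{j-1}$ in order of first occurrence. The other targets follow in any order.
\end{itemize}
An \emph{ordered play} is an infinite sequence of consecutive steps. Forgetting the orders gives a support play.

We break steps into elementary operations. A \emph{list sequence} is a sequence of operations on a list of at most $w$ \emph{items}. An \emph{insertion} puts a new item at some position, and may name an item below it as its \emph{parent}. A \emph{deletion} removes an item. It is either green, or red, or a \emph{merge} into an item below it. Operations refer to items by position, so there are finitely many operations. An item is \emph{persistent} if it is never deleted.

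Between steps there is one item per state of the list. A step is performed as follows.
\begin{enumerate}
\item The item of each state becomes the item of the first edge leaving that state. For every other edge, insert an item whose parent is the item of its source, so that the list reads $e_1,\dots,e_s$.
\item If some edge is green, insert an auxiliary item just above the first green edge, and remove it by a green deletion.
\item Merge each $e_i$ with $i<j$ into the first edge with the same target, unless it is that edge. The surviving edges before $e_j$ become the items of their targets.
\item If $j\le s$, insert an auxiliary item just below $e_j$, delete $e_j,\dots,e_s$, insert at the top an item for each missing state of the new list, and delete the auxiliary item. All these deletions are red.
\end{enumerate}
The items inserted in (2) and (4) have no parent.

\subsection{Levellings}

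A \emph{tagging} starts at some time by giving each item present a tag in $\{0,\dots,w\}$. A later item gets the tag of its parent, or $0$ if it has none. Each later deletion then has a \emph{label} in
\[
\Gamma=\{\green,\red\}\cup\{0,\dots,w\}^2 .
\]
Green and red deletions are labelled by their colour. A merge of $x$ into $y$ is labelled by the \emph{arc} from the tag of $x$ to the tag of $y$.

A set $B\subseteq\Gamma$ is \emph{balanced} if either it contains both $\green$ and $\red$, or it does not contain $\red$ and each of its arcs lies on a cycle of arcs of $B$. Loops count as cycles. The sets $\emptyset$ and $\Gamma$ are balanced, and so is any union of balanced sets. Hence every $K\subseteq\Gamma$ has a largest balanced subset, written $K^\circ$.

\begin{defi}
A \emph{levelling} of a list sequence maps its items to a finite linear order of \emph{levels}, so that at all times levels increase strictly from bottom to top. Given a tagging, let $R(\ell)$ be the set of labels carried by infinitely many deletions of level at most $\ell$. The levelling is \emph{balanced} for this tagging if every $R(\ell)$ is balanced. It is \emph{sound} if it is balanced for some tagging that starts when all persistent items are present and gives them distinct tags.
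\end{defi}

Consider an ordered play with a levelling into $\{1,\dots,k\}$. States and edges take the level and the tag of their item. Let $S^\ell_t$ and $G^\ell_t$ consist of the states and edges of level at most $\ell$. Call a step \emph{$\ell$-red} if it has a red deletion of level at most $\ell$.

In a step that is not $\ell$-red, the auxiliary item of (4) has level above $\ell$. So do all red edges, and all other items deleted or inserted in (4). It follows that on any stretch without $\ell$-red steps, the sets $S^\ell_t$ and $G^\ell_t$ form a support play without red edges. We call it the \emph{$\ell$-play} of the stretch.

\begin{lem}\label{l:capacity}
If the levelling is sound and only finitely many steps are $\ell$-red, then the $\ell$-play after the last of them has finite capacity.
\end{lem}

\begin{proof}
Fix a tagging that witnesses soundness, and an accumulator $T$ of the $\ell$-play. We consider only non-auxiliary items of level at most $\ell$, and only times after the last $\ell$-red step and after the start of the tagging. Each such item follows a path of the $\ell$-play. So a persistent item is either eventually always in $T$, or never in $T$. Let $X$ be the set of tags of the persistent items of the first kind, and let $t_0$ be a time at which they are all in $T$. Call a merge \emph{crossing} if exactly one of its two tags is in $X$.

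\smallskip
(a) \emph{Eventually every state with tag in $X$ is in $T$.} A non-persistent item has finitely many children, and levels increase from parent to child. Items inserted after $t_0$ are not persistent. Hence the non-persistent items present at $t_0$ have finitely many descendants through later insertions. Once all of these are gone, every item is persistent or descends from a persistent item through insertions after $t_0$. It has the tag of that item, and is reachable from that item's position at $t_0$. Persistent items have distinct tags, so (a) follows.

\smallskip
(b) \emph{Let $\ell'\le\ell$. If finitely many crossing merges have level at most $\ell'$, then eventually no state of level at most $\ell'$ with tag outside $X$ is in $T$.} From such a state follow its item, then the item it merges into, and so on. Levels decrease, so this path ends up following a persistent item. If we started late enough, the tag of that item is outside $X$, so it is never in $T$.

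\smallskip
Suppose that infinitely many crossing merges occur at some level $\ell'\le\ell$, and take $\ell'$ least. The set $R(\ell')$ is balanced, lacks $\red$, and has a crossing arc. It therefore has an arc from $X$ to its complement. Consider a late merge of level at most $\ell'$ with this label. By (a), the source of the merged edge is in $T$, hence so is its target. But the target has level below $\ell'$ and tag outside $X$, contradicting (b).

So there are finitely many crossing merges. By (a) and (b), $T$ eventually consists of exactly the states with tag in $X$. From then on, an edge entering $T$ is a crossing merge. Thus $T$ has finitely many entry times.
\end{proof}

\subsection{The ordered capacity game}

In a finite game, Agents cannot announce levels from an unbounded range. Instead we let Controller test the list sequence.

\begin{defi}[Probes]
A \emph{probe} consists of a tagging, a set $K\subseteq\Gamma$, a \emph{mode} (up or down), and a \emph{cut} that splits the list into items \emph{under} and items \emph{over} the probe. It evolves as follows.
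\begin{itemize}
\item An item inserted exactly at the cut goes under the probe in mode up, and over it in mode down.
\item When an item under the probe is deleted with a label $c\notin K^\circ$, the probe \emph{jumps}. The cut moves to the place of that item, and the mode becomes up if $c\in K$ and down otherwise.
\end{itemize}
In all other cases the mode is unchanged and items stay on their side. The \emph{anchor} is the item just over the cut in mode up, and the item just under it in mode down, if there is one. The probe \emph{ticks} when it jumps or its anchor is deleted.
\end{defi}

Between two ticks the anchor, or its absence, does not change. A probe with $K=\Gamma$ never jumps.

\begin{lem}\label{l:probe}
If some levelling is balanced for the tagging of a probe, then the probe ticks finitely often.
\end{lem}

\begin{proof}
As long as there is no jump, the levels of successive anchors are strictly monotone. So it suffices to show that there are finitely many jumps. This is clear if every $R(\ell)$ is included in $K^\circ$. Otherwise let $\ell$ be least with $R(\ell)\not\subseteq K^\circ$. As $R(\ell)$ is balanced, it is not included in $K$. Hence some $c\notin K$ labels infinitely many deletions of level exactly $\ell$.

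After some time, all deletions of level below $\ell$ have labels in $K^\circ$. Suppose the probe jumps after that time. From then on, whenever the mode is up, all items over the probe have level above $\ell$. Indeed this holds after each jump, and in mode up a new item goes over the probe only if it is above an item already over it.

Take a later deletion of an item $x$ with level $\ell$ and label $c$. If $x$ is under the probe, the probe jumps and the mode becomes down. If $x$ is over it, the mode is down already. In both cases, all items under the probe now have level below $\ell$. In mode down, a new item goes under the probe only if it is below an item already under it. So this property is kept, and there is no further jump.
\end{proof}

Let $d=(w+1)\big((w+1)|\Gamma|+1\big)$, which is polynomial in $n$.

\begin{defi}[Ordered capacity game]
There are $d$ \emph{slots}, initially empty. In each turn Controller picks an action allowed by $V$, Agents answers with a step, and its operations are performed one by one. Before each operation Controller may launch new probes of his choice in any slots, discarding their previous contents. Agents wins if
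\begin{enumerate}
\item the support play has finite capacity,
\item infinitely many steps have a green edge, and
\item every probe that is never discarded ticks finitely often.
\end{enumerate}
\end{defi}

\begin{prop}\label{p:solve}
The ordered capacity game can be solved in time $(2|\Sigma|)^{n^{O(1)}}$, and its winner has a finite-memory winning strategy.
\end{prop}

\begin{proof}
A position records the current action and step, the next operation, the $d$ probes, and the state of the automaton of (F2). This gives $|\Sigma|\,2^{n^{O(1)}}$ positions. Condition (1) amounts to $O(n^2)$ Streett pairs, and (2) to one pair. Condition (3) is one pair per slot: infinitely many ticks imply infinitely many launches. A Streett game with $N$ positions and $p$ pairs can be solved in time $N^{O(p)}p!$, and finite memory suffices for the winner~\cite{PP}.
\end{proof}

\begin{thm}\label{t:equiv}
Agents wins the $m$-population game for some finite $m$ iff he wins the ordered capacity game.
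\end{thm}

The two directions are Propositions~\ref{p:complete} and~\ref{p:sound}.

\begin{prop}\label{p:complete}
If Agents wins the $m$-population game for some finite $m$, then he wins the ordered capacity game.
\end{prop}

\begin{proof}
Agents simulates his winning strategy and keeps the $m$ agents in a queue. After each step, those that took a red transition go to the back. The \emph{rank} of a state or edge is the first queue position of an agent on it, and Agents lists states and edges by rank. Let $\kappa$ be the rank of the first red edge. The agents at positions below $\kappa$ use exactly $e_1,\dots,e_{j-1}$ and keep their positions, so the step is legal. Condition (1) holds by (F1), and (2) holds because some run is faulty.

Give level $3i$ to a state or edge of rank $i$. Give level $3i+1$ to a green auxiliary item above an edge of rank $i$, and level $3\kappa-1$ to a red auxiliary item. An item keeps its rank throughout its life, and the states inserted in (4) have rank at least $\kappa$. So this is a levelling. By Lemma~\ref{l:probe}, it remains to show that it is balanced for every tagging.

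The position of a faulty agent is eventually a constant $i_0$. From then on, no agent at a position up to $i_0$ takes a red transition. So late red deletions have level at least $3i_0+2$, while infinitely many green ones have level at most $3i_0+1$. Hence $\red\in R(\ell)$ implies $\green\in R(\ell)$.

Suppose $\red\notin R(\ell)$. An arc of $R(\ell)$ labels infinitely many merges of one level $3i\le\ell$. Eventually $\kappa>i$ in every step with a red edge, so position $i$ is eventually held by a fixed agent. Follow the tag of the state of this agent. At each step it either stays the same or moves along the label of a merge of level at most $3i$. Every merge of level $3i$ is such a move. The given arc is thus used infinitely often by a walk that eventually uses only arcs of $R(\ell)$, so it lies on a cycle of $R(\ell)$.
\end{proof}

The converse rests on the following result, proved in Section~\ref{s:online}.

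\begin{thm}[Online levelling]\label{t:online}
For every $J$ there are an integer $k$ and a deterministic finite-state procedure as follows. It reads an infinite list sequence, gives each item a level in $\{1,\dots,k\}$ as soon as the item appears, and launches probes in $d$ slots between operations. It is defined as long as none of its probes has ticked more than $J$ times. If that never happens, the levelling it produces is sound.
\end{thm}

\begin{prop}\label{p:sound}
If Agents wins the ordered capacity game, then he wins the $m$-population game for some finite $m$.
\end{prop}

\begin{proof}
Let $\tau$ be a finite-memory winning strategy, and let $J$ be the number of pairs of a position and a memory state. Under $\tau$ no probe ticks more than $J$ times. Otherwise two of its ticks occur at the same pair, and Controller can repeat the cycle between them forever, violating (3).

Let the procedure of Theorem~\ref{t:online} launch the probes on behalf of Controller. Together with $\tau$, it forms a finite-state machine that reads actions and outputs steps with levels. Every infinite output satisfies (1) and (2), and its levelling is sound.

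\smallskip\noindent\emph{A uniform bound.}
Let $C$ be $2^n$ times the number of states of this machine. On a stretch without $\ell$-red steps, an accumulator $T$ of the $\ell$-play has at most $C$ entry times. Otherwise two entry times $t<t'$ have the same machine state and $T_t=T_{t'}$. Repeating the actions between them forever then contradicts Lemma~\ref{l:capacity}. In the same way, by (1), the accumulators of the whole support play have at most $C$ entry times.

\smallskip\noindent\emph{The strategy.}
Let $M_0=n(2n)^C$ and $M_1=(2nM_0+2n)(2n)^C$. For each level $\ell$, Agents uses a team of $M_1$ agents. At the start, and after each $\ell$-red step, he selects $M_0$ members of the team in each state of $S^\ell_t$. Until the next $\ell$-red step, the selected agents split as evenly as possible over the edges of the $\ell$-play. The other members split as evenly as possible over all edges of the step. During an $\ell$-red step nobody is selected.

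By Lemma~\ref{l:spread} and induction on time, every state of the support holds at least $2nM_0+2n$ members of the team, so selection is always possible. Indeed, at most $nM_0$ members are selected. So if a state holds $x\ge 2nM_0+2n$ members, each edge leaving it receives at least $(x-nM_0)/n-1\ge x/(2n)$ of them. Likewise, since $\lfloor x/n\rfloor\ge x/(2n)$ for $x\ge n$, every state of the $\ell$-play holds at least $n$ selected agents. So every edge of the $\ell$-play is taken by a selected agent.

\smallskip\noindent\emph{Some run is faulty.}
Fix a play, and a tagging that witnesses soundness. By (2) there is a least level $\ell+1$ with $\green\in R(\ell+1)$. A green auxiliary item lies above a green edge, so infinitely many steps have a green edge of level at most $\ell$. The set $R(\ell)$ is balanced and lacks $\green$, so it lacks $\red$. Hence team $\ell$ makes a last selection. The agents selected then never take a red transition again, and together they take infinitely many green ones. As they are finitely many, one of them is faulty.
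\end{proof}

\section{Choosing levels online}\label{s:online}

We prove Theorem~\ref{t:online}. The idea is that each level remembers the labels it has seen that are not yet part of a balanced set. Among enough levels, many remember the same set $K$. Using only those levels, a probe lets us arrange that the lowest level affected receives a label outside $K$. That level thus progresses towards a balanced set. Whenever we have to wait for a deletion that may never come, a recursive call chooses the levels in the meantime.

\subsection{Calls and pools}

A call $\Level(W,\theta,D)$ has three parameters.
\begin{itemize}
\item $W$ is a set of items of the current list, the \emph{walls}. They divide the list into \emph{gaps} $0,\dots,|W|$, numbered from the bottom.
\item $\theta$ is a tagging, started when all walls were present, that gives them distinct tags. Within the call, labels and probes refer to $\theta$.
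\item $D=(D_0,\dots,D_{|W|})$ is a tuple of subsets of $\Gamma$.
\end{itemize}
The call gives levels to the items present at its start, and to those inserted while it runs. The caller guarantees that, while the call runs, no wall is deleted and every deletion in gap $g$ has its label in $D_g$. The caller may stop it at any time, which also stops its subcalls. The main call has $W=\emptyset$, any tagging, and $D_0=\Gamma$, and it is never stopped.

A call runs at most one subcall at a time. A subcall has either one more wall, or the same walls and a smaller $\sum_g|D_g|$. So at most $d$ calls are nested, and the call at depth $i$ can use slot $i$. We define calls by induction on this order. Assume that all possible subcalls use levels in $\{1,\dots,k'\}$, where $k'\ge w$, and put
\[
r=6(w+1)|\Gamma|(J+1)+3 .
\]

A \emph{pool} is a set of $(k'+1)^r-1$ levels, not necessarily consecutive. A \emph{draw} picks at most $k'$ unused levels of the pool, in any prescribed positions relative to the levels drawn before. A fresh pool allows $r$ draws. Indeed, by spacing the chosen levels evenly, after $i$ draws we keep at least $(k'+1)^{r-i}-1$ unused levels in each interval delimited by drawn ones. To \emph{reset} a pool is to declare it fresh again.

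The levels of the call are, in increasing order,
\[
\Lambda_0,\ U_0,\ \text{first wall},\ \Lambda_1,\ U_1,\ \text{second wall},\ \dots,\ \Lambda_{|W|},\ U_{|W|}.
\]
Each $U_g$ is a pool, and the blocks $\Lambda_g$ are defined in Section~\ref{s:sched}. At the start, the items of gap $g$ receive levels by one draw from $U_g$. We write $\mu$ for the levelling of the call, and set
\[
B_0=\emptyset,\qquad B_{g+1}=B_g\cup D_g .
\]

\subsection{Rounds}

A \emph{round} works in one gap $g$, with a pool $P\subseteq\Lambda_g$ that is reset when the round starts. Outside its own rounds, all items of a gap $h$ have levels in $U_h$. A round is either \emph{plain} or a \emph{search}. A search has a parameter $K$ with $B_g\subseteq K^\circ\subsetneq B_{g+1}$.

A round has up to three phases. Each phase launches a probe whose cut lies in gap $g$, and maintains a point $\beta$ of the level order with the following invariant.
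\begin{itemize}
\item[(I)] In gap $g$, the items under the probe have levels below $\beta$, and the items over it have levels above $\beta$.
\end{itemize}

\begin{description}
\item[Phase 1.] Launch a probe with set $\Gamma$ at the bottom of the gap, in mode up. The point $\beta$ separates $P$ from $U_g$. Levels below $\beta$ are drawn from $P$, and levels above it from $U_g$. The phase ends when all items of the gap are under the probe. Then no item has a level in $U_g$, and $U_g$ is reset.
\item[Phase 2 (searches only).] Draw for $\beta$ a level of $P$ below all those drawn so far. Launch a probe with set $K$ at the bottom of the gap, in mode up. All levels for this gap are drawn from $P$. When the deletion of an item $x$ causes a jump, set $\beta:=\mu(x)$. The phase ends when the mode is down and all items of the gap are over the probe. Let $p$ be the final value of $\beta$, and $c$ the label of the last jump. The round will \emph{return} $(p,c)$.
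\item[Phase 3.] Launch a probe with set $\Gamma$ at the top of the gap, in mode down. The point $\beta$ and the pools are as in Phase~1, except that in a search all levels now drawn from $P$ are taken above $p$. This is possible because all items of the gap are above $p$. The phase ends when all items of the gap are over the probe.
\end{description}
Deletions in lower gaps have labels in $B_g\subseteq K^\circ$ and cause no jump. So the cut stays in gap $g$.

It remains to say how new items get their levels. The ticks of the probe divide each phase into \emph{stages}. Each stage starts a subcall, which is stopped at the next tick.
\begin{itemize}
\item If the anchor is an item $x$ of gap $g$, the subcall has walls $W\cup\{x\}$, a new tagging that gives all present items distinct tags, and all labels allowed in all gaps. The guarantee is met, because deleting $x$ is a tick.
\item Otherwise, as the phase has not ended, we are in Phase~2, in mode up, with the whole gap under the probe. The subcall is $\Level(W,\theta,D')$, where $D'_g=D_g\cap K^\circ$ and the other sets are unchanged. We have $D'_g\subsetneq D_g$ since $B_g\subseteq K^\circ\subsetneq B_{g+1}$. The guarantee is met, because a deletion in gap $g$ with label outside $K^\circ$ is a tick.
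\end{itemize}

Let $\mu'$ be the levelling of the subcall. At the start of the stage we fix a strictly increasing map $\iota$ from $\{1,\dots,k'\}$ to our levels, with $\iota(\mu'(x))=\mu(x)$ for all items $x$ present. An item $y$ inserted during the stage gets $\mu(y)=\iota(\mu'(y))$.

The other values of $\iota$ cost at most one draw per pool. Each remaining $i\in\{1,\dots,k'\}$ belongs to a gap, determined by the $\mu'$-levels of the walls. If that gap is $h\ne g$, draw $\iota(i)$ from $U_h$. In gap $g$ we draw $\iota(i)$ from the pools specified by the phase, on the following side of $\beta$:
\begin{itemize}
\item below $\beta$ if $i<\mu'(x)$ for some item $x$ under the probe;
\item above $\beta$ if $i>\mu'(x)$ for some item $x$ over the probe;
\item otherwise, below $\beta$ in mode up and above $\beta$ in mode down.
\end{itemize}
By (I), these requirements are compatible with $\iota$ being increasing.

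The invariant (I) is preserved. During a stage with an anchor, a new item of the gap is under the probe iff it is below the anchor. This holds iff its $\mu'$-level is smaller than that of the anchor, that is, iff $\iota$ sends it below $\beta$. During a stage without an anchor, all new items of the gap go under the probe and below $\beta$. At a jump, the cut and $\beta$ both move to the deleted item.

\begin{lem}\label{l:round}
When a round ends, all items that were in the gap at its start have been deleted, and so have all items with levels in $P$. If a search returns $(p,c)$, then $c\in D_g\setminus K$. Moreover, during that search exactly one deletion in gap $g$ has a label outside $K^\circ$ and a level at most $p$. Its label is $c$ and its level is $p$.
\end{lem}

\begin{proof}
The first claim follows from (I) at the ends of Phases~1 and~3. Phase~2 starts in mode up and ends in mode down. So it contains a jump, and the label of the last jump is outside $K$.

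By (I), $\beta$ decreases strictly at each jump. Deletions in Phase~1 lie above the first value that $\beta$ takes in Phase~2. A deletion in Phase~2 with label outside $K^\circ$ either lies above the current $\beta$ or is a jump. Deletions in Phase~3 lie above $p$. So the last jump is the only deletion with label outside $K^\circ$ and level at most $p$.
\end{proof}

\subsection{Schedulers}\label{s:sched}

Call gap $g$ \emph{active} if $B_g$ is balanced and $B_g\ne B_{g+1}$. For an inactive gap, $\Lambda_g$ is a single pool.

For an active gap we define, by downward induction on $B$, a \emph{scheduler of type $B$} for each balanced $B$ with $B_g\subseteq B\subsetneq B_{g+1}$. It owns a block of consecutive levels, made of $2^{|\Gamma|}(k'+1)^r$ \emph{primary} levels and of the blocks of its children. Each primary level $p$ has one child of each balanced type $B'$ with $B\subsetneq B'\subsetneq B_{g+1}$. The blocks of these children come just after $p$, before the next primary level. We let $\Lambda_g$ be the block of one \emph{root} scheduler, of type $B_g$.

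In a scheduler of type $B$, each primary level $p$ stores a set $K_p\subseteq B_{g+1}$ with $K_p^\circ=B$. Initially $K_p=B$. When \emph{invoked}, the scheduler does the following.
\begin{enumerate}
\item By the pigeonhole principle, choose a pool $P$ of primary levels that all store the same set $K$. Run a search with $P$ and $K$, and let it return $(p,c)$.
\item Add $c$ to $K_p$, and let $B'=K_p^\circ$.
\item If $B'\ne B$, we say that $p$ \emph{completes} $B'$. Remove $B'\setminus B$ from $K_p$, which restores $K_p^\circ=B$. If moreover $B'\ne B_{g+1}$, invoke the child of $p$ of type $B'$.
\end{enumerate}
Types increase along nested invocations, so one invocation of the root runs at most $|\Gamma|$ rounds.

We can now finish the definition of $\Level(W,\theta,D)$. It repeats the following \emph{cycle}.
\begin{enumerate}
\item Read one operation. If it inserts an item in a gap $g$, draw the level of that item from $U_g$.
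\item For each gap $g$ in turn, invoke its root scheduler if $g$ is active, and run a plain round with $P=\Lambda_g$ otherwise.
\end{enumerate}

Step (1) ensures that every cycle consumes input. Pools never run out. Indeed, a phase has at most $J+1$ stages, a cycle has at most $(w+1)|\Gamma|$ rounds, and each $U_g$ is reset in every cycle. So no pool undergoes more than $r$ draws without a reset. All data stored by the at most $d$ nested calls range over finite sets. Fixing the free choices in any way therefore gives a deterministic finite-state procedure.

\subsection{Correctness}

\begin{lem}\label{l:sched}
Suppose that a call performs infinitely many cycles, and that a scheduler of type $B$ in gap $g$ is invoked infinitely often. Let $R^-$ be the set of labels of infinitely many deletions at levels below its block. If $R^-$ is balanced and contains $B$, then $R(\ell)$ is balanced for every $\ell$ in the block, and equals $B_{g+1}$ at its last level.
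\end{lem}

\begin{proof}
We use downward induction on $B$. Throughout gap $g$ we have $R(\ell)\subseteq B_{g+1}$. So once $R(\ell)$ is balanced and equal to $B_{g+1}$, the same holds at all higher levels of the gap.

Let $p$ be the least primary level that the searches of this scheduler return infinitely often. Eventually they return only levels at least $p$. Its primary levels are used only during these searches. By Lemma~\ref{l:round}, late deletions at primary levels below $p$ have labels in $B$. The children of those levels are invoked finitely often. Hence $R(\ell)=R^-$ for all $\ell<p$ in the block.

By Lemma~\ref{l:round} again, the late deletions at level $p$ with label outside $B$ are exactly those whose label is added to $K_p$. A label is added only when absent, so it is added infinitely often iff it is removed infinitely often. Let $\mathcal F$ be the family of sets that $p$ completes infinitely often. It follows that $\mathcal F$ is nonempty and
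\[
R(p)=R^-\cup\bigcup_{B'\in\mathcal F}B' .
\]
This is a union of balanced sets, so it is balanced. If $B_{g+1}\in\mathcal F$ we are done. Otherwise take the lowest child of $p$ that is invoked infinitely often. Its type belongs to $\mathcal F$, and the levels between $p$ and its block are used finitely often. The induction hypothesis applies to it, with $R(p)$ in the role of $R^-$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:online}]
We show by induction that a call that is never stopped produces a sound levelling.

Suppose first that some stage lasts forever. Its subcall is never stopped, so $\mu'$ is sound. From the start of that stage on, $\mu=\iota\circ\mu'$ with $\iota$ strictly increasing. For the tagging that witnesses the soundness of $\mu'$, each set $R(\ell)$ of $\mu$ is empty or is one of the corresponding sets of $\mu'$. So $\mu$ is sound.

Otherwise there are infinitely many cycles. Each gap has infinitely many rounds, so by Lemma~\ref{l:round} the persistent items are exactly the walls. They have distinct tags under $\theta$, and it remains to show that $\mu$ is balanced for $\theta$.

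We prove by induction on $g$ that $B_g$ is balanced and is the set of labels of infinitely many deletions below $\Lambda_g$. This is clear for $g=0$. If gap $g$ is inactive, then $B_{g+1}=B_g$, and $R(\ell)=B_g$ throughout the gap. If it is active, Lemma~\ref{l:sched} applies to its root scheduler. In both cases all sets $R(\ell)$ of the gap are balanced, and the last one is $B_{g+1}$. The level of a wall adds no label. This completes both inductions.
\end{proof}

\section{Infinite populations}\label{s:inf}

Start from a coloured instance. We first remove its red transitions. Take two copies of the NFA and a neutral sink. In the first copy all transitions are neutral, and each may also lead to the second copy. In the second copy colours are kept, except that red transitions are replaced by neutral ones to the sink. The winner for $m=\infty$ is unchanged. In one direction, replace each agent by countably many, one for each possible time of switching copies. In the other, project onto the original NFA and move the agents in the sink arbitrarily. Call the resulting NFA $\A$.

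Next, replace $V$ by its product with the subset construction of $\A$. Each vertex $v$ then determines the set $Q_v$ of states reachable on the actions played so far.

Finally, define $\A^*$ by adding red transitions to $\A$. For each action $a$ leading to a vertex $v$, each state $q$ and each $q'\in Q_v$, add $(q,a,q')$ as a red transition unless it is already present. In $\A^*$ an agent can thus move to any reachable state, at the price of a red transition.

\begin{prop}\label{p:inf}
Agents wins the $\infty$-population game on $\A$ iff he wins the $m$-population game on $\A^*$ for some finite $m$.
\end{prop}

\begin{proof}
Suppose $m$ agents win on $\A^*$. For each $i\le m$ and each finite path $u$ of $V$, use one agent in $\A$. It bets that the play starts with $u$, and follows a run on $u$ to the state that agent $i$ occupies after $u$. It then copies agent $i$ for as long as that agent takes no red transition. In all other cases it moves arbitrarily. If agent $i$ is faulty and $u$ is a prefix of the play covering all its red transitions, the agent for $(i,u)$ is faulty.

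Conversely, suppose Controller wins on $\A^*$ for all finite $m$. A \emph{situation} $x$ is a vertex $v$ together with finitely many \emph{pinned} agents, each with a state in $Q_v$ and a budget in $\mathbb N$. In the game $\mathcal G(x,m)$, the pinned agents move in $\A$ and pay one unit per green transition, while $m$ \emph{free} agents move in $\A^*$. Agents wins if a budget becomes negative or a free agent is faulty. The free agents start in $Q_v$. Their exact states do not affect the winner, since they can go to any reachable state in one move.

Call $x$ \emph{safe} if Controller wins $\mathcal G(x,m)$ for all $m$. The initial vertex with no pinned agent is safe. We prove two claims.

\smallskip
(a) \emph{In a safe situation, some action leads only to safe situations.} For each $m$ take the first action of a winning strategy. One action is taken for infinitely many $m$. It works for all $m$, as Controller only gains from having fewer free agents.

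\smallskip
(b) \emph{If $x$ is safe and $q\in Q_v$, then pinning a new agent at $q$ with a large enough budget gives a safe situation.} Let $Z$ be the finite set of pairs $(x',q')$, where $x'$ is a situation with the same pinned agents as $x$ and no larger budgets, and $q'$ is a state reachable at the vertex of $x'$. Fix $m$. Let $Y_b\subseteq Z$ be the set of pairs from which Controller wins against $m$ free agents when the new agent is at $q'$ with budget $b$. Put $Y_{-1}=\emptyset$.

For $Y\subseteq Z$, consider the variant that stops at the first green transition of the new agent. A stopped play is won by Controller iff the resulting pair is in $Y$, and other plays are judged as before. Let $\Phi(Y)$ be the set of pairs from which Controller wins this variant. Then $\Phi$ is monotone and $Y_b=\Phi(Y_{b-1})$. Hence $Y_b=\Phi(Y_b)$ for $b=|Z|$.

Suppose $(x,q)\notin Y_b$. Agents plays a winning strategy of the variant for $Y_b$. If it stops with no negative budget, the pair is again outside $Y_b$, and he starts over. In the end a budget becomes negative, or a free agent is faulty, or the new agent takes infinitely many green transitions and no red one. Regarding the new agent as free, Agents wins $\mathcal G(x,m+1)$, a contradiction. As $b=|Z|$ does not depend on $m$, this proves (b).

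\smallskip
Against countably many agents, Controller pins agent $i$ just before step $i$ using (b), and chooses his action using (a). The situation stays safe, so no budget becomes negative. Every agent therefore takes finitely many green transitions.
\end{proof}

The NFA $\A^*$ has polynomially many states and exponentially many actions in the size of the original instance. So Theorem~\ref{t:equiv} and Proposition~\ref{p:solve} give the upper bound of Theorem~\ref{t:inf}.

\section{Lower bounds}\label{s:lower}

The matching lower bounds are inherited from special cases. Population control with a reachability objective is \EXP-hard \cite[Section~6]{BDGGG}, which completes Theorem~\ref{t:main}. Explorability of B\"uchi automata and $\omega$-explorability of safety automata are \EXP-hard~\cite{HK,HIK}. With the translation given before Corollary~\ref{c:explo}, this completes Theorem~\ref{t:inf} and that corollary.

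\section{Discussion}\label{s:disc}

Passing from reachability to Streett objectives leaves the complexity class of population control unchanged. We have not obtained tight quantitative bounds. For reachability, the least population that defeats Controller is doubly exponential in the worst case~\cite{BDGGG}. In our construction $J$ is exponential, the number of levels is doubly exponential, and the machine of Proposition~\ref{p:sound} is triply exponential. The resulting population has a fourfold exponential size. We do not know whether two exponentials suffice.

A second question is whether the \EXP{} bound for random populations~\cite{GMT} extends to the objectives studied here.

\end{document}
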